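\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\SS{\mathcal S}
\def\EE{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title[RSK with a wall]{A Robinson--Schensted--Knuth correspondence\\ with a wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an RSK correspondence whose first row is Defosseux's particle system with a wall, and whose shape is distributed as the whole spectrum of her random matrix model. This answers her question about the tableaux behind that system. The correspondence lifts to a measure preserving bijection on arrays of positive definite matrices. In the scalar case, the lifting solves a polymer with a wall in terms of orthogonal Whittaker functions and gives a bijective proof of the Ishii--Stade identity.
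\vspace{0.3cm}\\
{\sc R\'esum\'e.} Nous construisons une correspondance RSK dont la premi\`ere ligne est le syst\`eme de particules avec mur de Defosseux. Son rel\`evement g\'eom\'etrique, d\'efini sur les matrices d\'efinies positives, relie un polym\`ere avec mur aux fonctions de Whittaker orthogonales.
\end{abstract}
\maketitle

\section{Particles, tableaux and polymers}\label{model}

Fix $k\ge1$ and put $m=\lceil k/2\rceil$. In the model of Defosseux \cite{D}, $k$ particles start from a wall $X_0\equiv0$ and move by
\begin{equation}\label{particles}
X_i(n)=\max\big(X_{i-1}(n),\,X_{i-1}(n-1),\,X_i(n-1)-\xi^-(i,n)\big)+\xi^+(i,n),
\end{equation}
where the $\xi^\pm(i,n)$ are nonnegative. We embed this system in a larger one driven by the same variables.

For vectors $x,y$ we write $y\succeq x$ if $y_j\ge x_j$ and $x_j\ge y_{j+1}$ whenever these entries exist, and we write $|x|$ for the sum of the entries of $x$. A \emph{pattern} is a family $P=(z^1,\dots,z^k)$ with $z^i\in\R_+^{\lceil i/2\rceil}$ and $z^i\succeq z^{i-1}$. We call $z^i$ its level $i$, $z^k$ its \emph{shape}, and $(z^1_1,\dots,z^k_1)$ its \emph{edge}.

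Let $P(0)=0$. To pass from $P(n-1)$ to $P(n)$, the levels $i=1,\dots,k$ are updated in turn. Denote by $\nu,\rho,\nu'$ the positions of level $i$ at times $n-1$, $n-\frac12$, $n$. Denote by $\lambda,\mu,\lambda'$ those of level $i-1$, which are empty if $i=1$. Let $p$ be the number of entries of $\lambda$.

\smallskip
\noindent\underline{At time $n-1/2$}, set $c_1=\xi^-(i,n)$ and, for $j=1,\dots,p$,
\begin{equation}\label{down}
\rho_j=\max(\lambda_j,\nu_j-c_j),\qquad c_{j+1}=c_j-(\nu_j-\rho_j)+(\lambda_j-\mu_j).
\end{equation}
If $i$ is odd, set $\rho_{p+1}=\nu_{p+1}-c_{p+1}$, which may be negative. If $i$ is even, set aside the \emph{remainder} $r^-(i,n)=c_{p+1}+\min(\mu_p,0)$.

\smallskip
\noindent\underline{At time $n$}, set $b_1=\xi^+(i,n)$ and, for $j=1,\dots,p$,
\begin{equation}\label{up}
\nu'_j=\max(\rho_j,\lambda'_j)+b_j,\qquad b_{j+1}=\min(\rho_j,\lambda'_j)-\mu_j.
\end{equation}
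If $i$ is odd, set $\nu'_{p+1}=\max(\rho_{p+1},0)+b_{p+1}$. If $i$ is even, set aside the remainder $r^+(i,n)=b_{p+1}$.

\smallskip
We record the successive positions of level $k$ in
$$Q(n)=\big(\nu(0),\rho(1),\nu(1),\dots,\rho(n),\nu(n)\big),$$
and the remainders up to time $n$ in $R(n)$.

For integer data this is an algorithm on tableaux. An integer pattern encodes a semistandard tableau on the letters $1,\dots,k$ whose row $j$ contains only letters $\ge2j-1$. The entry $z^i_j$ counts the letters $\le i$ in row $j$. For even $k$ these are King's tableaux \cite{King}. We use two operations.
\begin{itemize}
\item To \emph{withdraw} $i$, find the highest row containing $i$ and change its last $i$ into $i+1$. Then find the highest row strictly below it containing $i+1$, change its last $i+1$ into $i+2$, and so on. A letter $k+1$ is erased. Stop as soon as a search fails.
\item To \emph{insert} $i$, use Schensted's row insertion, except that a letter $2j$ bumped out of row $j$ is thrown away.
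\end{itemize}
Step $n$ withdraws $\xi^-(i,n)$ copies of $i$ for $i=k,\dots,1$, and then inserts $\xi^+(i,n)$ copies of $i$ for $i=1,\dots,k$ (lemma \ref{tableaux}). For instance, with $k=4$,
$$\begin{matrix}1&2&2&4\\3&4\end{matrix}\ \xrightarrow{\text{withdraw }2}\ \begin{matrix}1&2&3&4\\4&4\end{matrix}\ \xrightarrow{\text{insert }1,\,2}\ \begin{matrix}1&1&2&4\\3&4\end{matrix}\,.$$

The dynamics has a positive temperature version with matrix entries. Let $\SS$ be the cone of real positive definite $d\times d$ matrices. All integrals and densities on $\SS$ refer to the measure $(\det x)^{-(d+1)/2}dx$, which is invariant under congruences and under inversion. Put $x\circ y=x^{1/2}yx^{1/2}$. Let $A\#B$ be the geometric mean, that is, the unique $G\in\SS$ with $GB^{-1}G=A$.

A \emph{geometric pattern} at time $n$ has $\min(\lceil i/2\rceil,n)$ entries in $\SS$ on level $i$, with no constraint. In particular $P(0)$ is empty. During step $n$, level $i$ is called \emph{growing} if $i\ge2n-1$. Otherwise it is called \emph{odd} or \emph{even}, according to the parity of $i$. It receives two inputs $g=g(i,n)$ and $h=h(i,n)$ in $\SS$. We keep the notation above; $\rho$ has as many entries as $\nu$.

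\smallskip
\noindent\underline{At time $n-1/2$}, put $U_1=\nu_1$, $U_j=(\nu_j^{-1}+\mu_{j-1}^{-1})^{-1}$ and $D_j=\mu_j+\nu_{j+1}$. Here the missing entry $\nu_{p+1}$ is read as $I$ on an even level and as $0$ on a growing level. Set $\gamma_1=g$ and, for $j=1,\dots,p$,
\begin{equation}\label{gdown}
\rho_j=\lambda_j+U_j\circ\gamma_j,\qquad \gamma_{j+1}=D_j\circ(\lambda_j^{-1}-\rho_j^{-1}).
\end{equation}
On an odd level set $\rho_{p+1}=U_{p+1}\circ\gamma_{p+1}$. On the other levels $g^*=\gamma_{p+1}$ is a remainder.

\smallskip
\noindent\underline{At time $n$}, put $A_j=\rho_j+\lambda'_j$ and $B_j=(\rho_j^{-1}+\lambda_j'^{-1})^{-1}$. Here a missing $\rho_{p+1}$ is read as $0$ and a missing $\lambda'_{p+1}$ as $I$. The entries of $\nu'$ are
\begin{equation}\label{gup}
\nu'_1=A_1\circ h^{-1},\qquad \nu'_{j+1}=(A_{j+1}\#B_j)\,\mu_j^{-1}\,(A_{j+1}\#B_j).
\end{equation}
On an even level $h^*=B_p^{-1}\circ\mu_p$ is a second remainder.

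\smallskip
We define $Q(n)$ and $R(n)$ as before. The edge $Z_i(n)=z^i_1(n)$ is again autonomous. With $Z_0\equiv I/2$ and $Z_i(0)=0$ for $i\geq1$,
\begin{equation}\label{polymer}
Z_i(n)=\big(Z_{i-1}(n)+Z_{i-1}(n-1)+Z_i(n-1)\circ g(i,n)\big)\circ h(i,n)^{-1}.
\end{equation}
For $d=1$, $Z_k(n)$ is the partition function of a directed polymer. Its paths leave the wall at any time and end at $(k,n)$. They have weights $1/h$ on vertices and $g$ on steps parallel to the wall.

\section{Results}

We begin with the dynamics (\ref{down})--(\ref{up}). Call $(\nu,\rho,\nu')\in\R_+^m\times\R^m\times\R_+^m$ a \emph{step} if $\nu\succeq\rho$, $\nu'\succeq\rho$ and, when $k$ is even, $\rho_m\ge0$. Its weight is
$$w(\nu,\rho,\nu')=|\nu|+|\nu'|-2|\rho|+\min(\rho_m,0).$$
An \emph{oscillating sequence} is a succession of steps starting from $\nu(0)=0$.

\begin{theo}\label{rsk}
The edge of $P(n)$ is $(X_1(n),\dots,X_k(n))$. The map
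$$\big(\xi^-(i,l),\xi^+(i,l)\big)_{i\le k,\,l\le n}\longmapsto\big(P(n),Q(n),R(n)\big)$$
is a piecewise linear bijection from $\R_+^{2kn}$ onto the set of triples made of a pattern, an oscillating sequence of $n$ steps ending at the shape of this pattern, and an element of $\R_+^{2\lfloor k/2\rfloor n}$. It restricts to a bijection between integer points. For each $l$,
\begin{equation}\label{weight}
\sum_{i}(\xi^-+\xi^+)(i,l)=w\big(\nu(l-1),\rho(l),\nu(l)\big)+\sum_{i\text{ even}}(r^-+r^+)(i,l).
\end{equation}
\end{theo}

The matrix model of \cite{D} is the random walk
$$M(n)=\sum_{l=1}^nY_l\begin{pmatrix}0&\mathrm i\\-\mathrm i&0\end{pmatrix}Y_l^*,$$
where the $Y_l$ are independent $(k+1)\times2$ matrices with independent standard real Gaussian entries. Let $\mathrm{GT}(M)$ be the pattern whose level $i$ lists the $\lceil i/2\rceil$ largest eigenvalues of the upper left $(i+1)\times(i+1)$ corner of $M$. Let $\Lambda(n)$ be the shape of $\mathrm{GT}(M(n))$.

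\begin{theo}\label{matrix}
Let the $\xi^\pm(i,l)$ be independent exponential variables of mean $1$. For every $n$,
$$\big(\nu(1),\dots,\nu(n),P(n)\big)\quad\text{and}\quad\big(\Lambda(1),\dots,\Lambda(n),\mathrm{GT}(M(n))\big)$$
have the same law. The entries of $R(n)$ are independent exponential variables of mean $1$, and they are independent of $(P(n),Q(n))$.
\end{theo}

We turn to the geometric dynamics. For tuples $x,y$ of elements of $\SS$, put $\det x=\prod_j\det x_j$ and
$$E(y,x)=\sum_j\tr(x_jy_j^{-1})+\sum_j\tr(y_{j+1}x_j^{-1}),$$
keeping the terms whose entries exist. Fix real numbers $a_1,\dots,a_k$ and $\theta_1,\theta_2,\dots$ such that
$$a_{2j}=-a_{2j-1},\qquad \theta_n>|a_i|+\tfrac{d-1}2.$$
For a geometric pattern $P$, set
$$\EE(P)=\sum_{i}E(z^i,z^{i-1})+\sum_j\tr\big((z^{2j-1}_j)^{-1}\big),\qquad \chi(P)=\prod_{i}\Big(\frac{\det z^{i-1}}{\det z^i}\Big)^{a_i}.$$
Let $\Psi_n(\nu)$ be the integral of $\chi e^{-\EE}$ over the geometric patterns at time $n$ with shape $\nu$, and let $\Psi_0=1$. It is finite by lemma \ref{bound}. For $d=1$, $k=2m$ and $n\ge m$, it is the Whittaker function of $\mathfrak{so}_{2m+1}$, in the integral form of \cite{GLO} used in \cite{BZ}.

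To the positions $\nu,\rho,\nu'$ of a level during step $n$ we attach
$$K=E(\nu,\rho)+E(\nu',\rho)+\begin{cases}\tr\nu_{\rm last}^{-1}&\text{on an odd level,}\\ \tr\rho_{\rm last}^{-1}&\text{on an even level,}\\0&\text{on a growing level.}\end{cases}$$
We also put $\tau=\det(I+\rho_{\rm last}^{-1})$ on an odd level, and $\tau=1$ on the others. For level $k$ we define
$$\kappa_n(\nu,\rho,\nu')=\Big(\frac{(\det\rho)^2}{\det\nu\,\det\nu'}\Big)^{\theta_n}\tau^{\theta_n+a_k}e^{-K}.$$
Finally let $\omega_s(x)=(\det x)^se^{-\tr x}$ and $\Gamma_d(s)=\int_\SS\omega_s$. The Wishart law $W_s$ has density $\omega_s/\Gamma_d(s)$. Let $C_n=\prod_{i\le k}\Gamma_d(\theta_n+a_i)$, multiplied by $\Gamma_d(\theta_n-a_k)$ if level $k$ is odd during step $n$.

\begin{theo}\label{geometric}
The map $(g(i,l),h(i,l))_{i\le k,\,l\le n}\mapsto(P(n),Q(n),R(n))$ is a measure preserving bijection from $\SS^{2kn}$ onto the set of all triples of the prescribed sizes in which $Q$ ends at the shape of $P$, this shape being counted once.

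Suppose that the inputs are independent, with $g(i,l)\sim W_{\theta_l-a_i}$ and $h(i,l)\sim W_{\theta_l+a_i}$. Then the following hold.
\begin{enumerate}
\item The shape $(\nu(n),n\ge0)$ is a Markov chain. Its transition density at step $n$ is
$$\frac{\Psi_n(\nu')}{C_n\,\Psi_{n-1}(\nu)}\int\kappa_n(\nu,\rho,\nu')\,d\rho,$$
and its first coordinate is the polymer $Z_k(n)$.
\item Given $Q(n)$, the pattern $P(n)$ has density $\chi e^{-\EE}/\Psi_n(\nu(n))$.
\item The remainders are independent of each other and of $(P(n),Q(n))$. Moreover $g^*(i,l)$ has the law of $g(i,l)$, and $h^*(i,l)$ has the law of $h(i,l)$.
\end{enumerate}
\end{theo}

Taking first coordinates in theorem \ref{matrix} gives the two theorems of \cite{D}. They were proved there by a determinantal intertwining, and the last section of \cite{D} asks for tableaux which would explain them. Dynamics on whole patterns with a wall were built by Warren and Windridge \cite{WW} and by Defosseux \cite{D2,D3}. In those, each entry of the pattern has its own noise. Here the entire pattern is a function of the jumps of the $k$ particles, and the function can be inverted.

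Berele's insertion \cite{Berele} also acts on King's tableaux. It removes a forbidden letter by a cancellation followed by jeu de taquin, so that the lower rows act on the first one. Our rule passes information only downwards, and this is why the edge is autonomous. Away from the wall, (\ref{up}) is the usual local rule for row insertion, and (\ref{down}) is column insertion in the dual form suited to rational tableaux \cite{Stembridge}. The treatment of the wall, with its remainders, is what is new.

For the unitary group, geometric RSK is due to Kirillov \cite{Kirillov} and Noumi and Yamada \cite{NY}. It was applied to the log-gamma polymer in \cite{COSZ}. We borrow from \cite{OSZ} the method of splitting it into local moves which preserve a volume and an energy; column insertion is treated in that way in \cite{BOZ}. The two half steps of (\ref{polymer}) are those of the strict-weak polymer \cite{CSS,OO} and of the log-gamma polymer \cite{Sep}. Orthogonal Whittaker functions have appeared in continuous time dynamics \cite{Chhaibi,Nteka}. They also appear for point-to-line polymers \cite{BZ}, where they are obtained from the unitary correspondence. For $d>1$, Whittaker processes without a wall were constructed in \cite{ABO}, again with one noise for each entry. We know of no earlier RSK bijection on positive definite matrices.

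\section{Consequences}

Theorem \ref{geometric} gives a closed formula for the law of the shape when $k\ge2n-1$. Define $\psi_\emptyset=1$ and, for $\nu\in\SS^n$,
$$\psi_{\theta_1,\dots,\theta_n}(\nu)=\int_{\SS^{n-1}}\Big(\frac{\det\rho}{\det\nu}\Big)^{\theta_n}e^{-E(\nu,\rho)}\,\psi_{\theta_1,\dots,\theta_{n-1}}(\rho)\,d\rho.$$
These are the Whittaker functions of $\mathfrak{gl}_n$ for $d=1$, and their matrix analogues \cite{ABO} in general. Put
$$F(\theta)=\frac{\prod_{l\le n}\prod_{i\le k}\Gamma_d(\theta_l+a_i)}{\prod_{l<l'\le n}\Gamma_d(\theta_l+\theta_{l'})}.$$

\begin{prop}\label{entrance}
If $k\ge2n-1$, then $\nu(n)$ has density $\psi_\theta\Psi_n/F(\theta)$ on $\SS^n$. In particular
\begin{equation}\label{IS}
\int_{\SS^n}\psi_\theta(\nu)\,\Psi_n(\nu)\,d\nu=F(\theta).
\end{equation}
\end{prop}

For $d=1$ and $k=2n$, (\ref{IS}) is the identity of Ishii and Stade \cite{IS} for $SO_{2n+1}\times GL_n$. It thus follows from changes of variables alone. The same argument proves it for all $d$ and all $k\ge2n-1$.

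\begin{prop}\label{laplace}
Let $d=1$, $k\ge2n-1$, $u>0$ and $c>\max_{l\le n}\theta_l$. Then
$$\mathbb E\,e^{-uZ_k(n)}=\frac1{(2\pi\mathrm i)^n\,n!}\int_{(c+\mathrm i\R)^n}u^{\sum_l(\theta_l-s_l)}\,\frac{\prod_{l,l'}\Gamma(s_l-\theta_{l'})}{\prod_{l\ne l'}\Gamma(s_l-s_{l'})}\,\frac{F(s)}{F(\theta)}\,ds.$$
\end{prop}

\section{Proofs}

Everything rests on proposition \ref{onestep}, which describes one step of the geometric dynamics. Theorem \ref{geometric} follows by iteration. Theorems \ref{rsk} and \ref{matrix} follow from its zero temperature limit, proposition \ref{tropical}. We start with three short lemmas.

\begin{lem}\label{reflection}
Let $A,B\in\SS$ and $G=A\#B$. The map $x\mapsto x'=Gx^{-1}G$ is a measure preserving involution of $\SS$, and
$$\tr(x'B^{-1})=\tr(Ax^{-1}),\qquad\tr(Ax'^{-1})=\tr(xB^{-1}),\qquad\det x\det x'=\det A\det B.$$
\end{lem}
\proof It is an inversion followed by a congruence. The identities follow from $GB^{-1}G=A$ and $G^{-1}AG^{-1}=B^{-1}$. $\Box$\\

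Up to congruences, the next map is that of the Matsumoto--Yor property on $\SS$; see \cite{LW}.

\begin{lem}\label{carrier}
Let $U,D\in\SS$. The formulas $\rho=\lambda+U\circ\gamma$ and $\gamma'=D\circ(\lambda^{-1}-\rho^{-1})$ define a measure preserving bijection $(\lambda,\gamma)\mapsto(\rho,\gamma')$ of $\SS^2$. Moreover
\begin{gather*}
\tr\gamma+\tr(\lambda U^{-1})+\tr(D\lambda^{-1})=\tr\gamma'+\tr(\rho U^{-1})+\tr(D\rho^{-1}),\\
\det\lambda\,\det\rho\,\det\gamma'=\det U\det D\det\gamma.
\end{gather*}
\end{lem}
\proof Put $y=U\circ\gamma=\rho-\lambda$ and $y'=\lambda^{-1}-\rho^{-1}=\lambda^{-1}y\rho^{-1}$. Each of the pairs $(\lambda,y)$ and $(\rho^{-1},y')$ parametrizes the set $\{0<\lambda<\rho\}$ by $\SS^2$, so the map is bijective. Let $s=(d+1)/2$. In the coordinates $(\lambda,\rho)$, the invariant measure of the first pair has Lebesgue density $(\det\lambda\det y)^{-s}$. Since inversion has Jacobian $(\det x)^{-2s}$, that of the second pair has Lebesgue density
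$$(\det\rho^{-1}\det y')^{-s}(\det\lambda\det\rho)^{-2s}=(\det\lambda\det y)^{-s}.$$
The two identities follow from $\tr\gamma=\tr(yU^{-1})$, $\tr\gamma'=\tr(Dy')$ and the expression of $y'$. $\Box$

\begin{lem}\label{bound}
If $c>\max_i|a_i|+\frac{d-1}2$, then $(\det\nu)^{-c}\,\Psi_n(\nu)$ is bounded and integrable.
\end{lem}
\proof Drop from $\EE$ the nonnegative terms $\tr(z^i_{j+1}(z^{i-1}_j)^{-1})$. With the convention $z_j^{2j-2}=I$, the integrand multiplied by $(\det\nu)^{-c}$ becomes
$$\prod_j\ \prod_{i=2j-1}^k\omega_{a_i+c}\big((z^i_j)^{-1}\circ z^{i-1}_j\big).$$
Each factor is a bounded kernel whose integral in either variable is $\Gamma_d(a_i+c)$. So the integral is a product over $j$ of bounded integrable functions of $\nu_j$. $\Box$\\

We now fix a step $n$ and study one level $i$. Write $K_i$ and $\tau_i$ for its values of $K$ and $\tau$, and put
$$\delta_i^-=\det\rho/\det\nu,\qquad\delta_i^+=\det\rho/\det\nu'.$$
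By convention $K_0=0$ and $\delta_0^\pm=\tau_0=1$. An absent remainder has trace $0$ and determinant $1$. Let $V(y,x)$ be $E(y,x)$, increased by $\tr y_{\rm last}^{-1}$ when $y$ has more entries than $x$. Thus $\EE(P)=\sum_iV(z^i,z^{i-1})$.

\begin{prop}\label{onelevel}
For fixed $\nu$ and $\lambda'$, the map which sends $(\lambda,\mu,g,h)$ to $(\rho,\nu')$ and the remainders of level $i$ is a measure preserving bijection. It satisfies
\begin{gather}
K_{i-1}+V(\nu,\lambda)+\tr g+\tr h=K_i+V(\nu',\lambda')+\tr g^*+\tr h^*,\label{energy}\\
\delta_i^-\det g^*=\delta_{i-1}^-\tau_{i-1}\det g,\qquad \delta_i^+\tau_i\det h^*=\delta_{i-1}^+\det h.\label{dets}
\end{gather}
\end{prop}
\proof \emph{First half step.} The matrices $U_j,D_j$ depend only on $\nu$ and $\mu$. Hence (\ref{gdown}) is a succession of $p$ maps $(\lambda_j,\gamma_j)\mapsto(\rho_j,\gamma_{j+1})$ as in lemma \ref{carrier}, followed on an odd level by a congruence. For fixed $\nu,\mu$, it is therefore a measure preserving bijection from $(\lambda,g)$ to $\rho$ and, when present, $g^*$.

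Add the $p$ trace identities and expand $U_j^{-1}$ and $D_j$. On an odd level, use also $\tr\gamma_{p+1}=\tr(\rho_{p+1}U_{p+1}^{-1})$. With $e=1$ on an even level and $e=0$ on the others, we get
\begin{multline}\label{e1}
\tr g+E(\nu,\lambda)+E(\lambda,\mu)+e\tr\lambda_p^{-1}\\=\tr g^*+E(\nu,\rho)+E(\rho,\mu)+e\tr\rho_p^{-1}.
\end{multline}
Next multiply the determinant identities, using $\det U_{j+1}\det D_j=\det\nu_{j+1}\det\mu_j$. For $p\ge1$ this gives
$$\det\gamma_{p+1}\prod_{j\le p}\frac{\det\rho_j}{\det\nu_j}=\delta_{i-1}^-\,\frac{\det D_p}{\det\mu_p}\,\det g.$$
The ratio $\det D_p/\det\mu_p$ equals $\tau_{i-1}$ on an even level and $1$ on a growing level. On an odd level it equals $\det\nu_{p+1}/\det U_{p+1}$. In each case we obtain the first identity of (\ref{dets}). That identity is immediate for $p=0$.

\emph{Second half step.} Let $q+1$ be the number of entries of $\nu'$. So $q=p-1$ on an even level and $q=p$ on the others. The matrices $A_j,B_j$ depend only on $\rho$ and $\lambda'$. The map $h\mapsto\nu_1'$, the maps $\mu_j\mapsto\nu'_{j+1}$ for $j\le q$, and on an even level the map $\mu_p\mapsto h^*$, are measure preserving bijections of $\SS$. This proves the first assertion.

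We have $\tr h=\tr(A_1\nu_1'^{-1})$, and $\tr h^*=\tr(\mu_pB_p^{-1})$ on an even level. Add to these the trace identities of lemma \ref{reflection}. Let $e'=1$ if $\nu'$ has more entries than $\lambda'$, and $e'=0$ otherwise. We get
\begin{multline}\label{e2}
\tr h+E(\rho,\mu)+E(\lambda',\mu)+e'\tr\mu_p^{-1}\\=\tr h^*+E(\nu',\rho)+V(\nu',\lambda'),
\end{multline}
where the term $\tr\mu_p^{-1}$ is omitted if $p=0$. Since $\det A_j\det B_j=\det\rho_j\det\lambda_j'$, we also have
$$\det h\,\det\nu'=\det A_{q+1}\prod_{j\le q}\frac{\det\rho_j\det\lambda'_j}{\det\mu_j}.$$
On an odd level $\det A_{q+1}=\tau_i\det\rho_{p+1}$. On a growing level $A_{q+1}$ is $\lambda'_{p+1}$, or $I$ if this entry is missing. On an even level $\det A_{q+1}=\det h^*\det\rho_p\det\lambda_p'/\det\mu_p$. This proves the second identity of (\ref{dets}).

\emph{The wall terms.} Level $i-1$ is odd exactly when $e=1$. For $i\geq2$ it is even exactly when $e'=1$. So $e\tr\lambda_p^{-1}+e'\tr\mu_p^{-1}$ is the wall term of $K_{i-1}$. Add (\ref{e1}) and (\ref{e2}), cancel $E(\rho,\mu)$, and on an odd level add $\tr\nu_{p+1}^{-1}$ to both sides. The result is (\ref{energy}). $\Box$\\

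In the next statement $P$ and $P'$ are the patterns before and after step $n$, and $\nu,\rho,\nu'$ refer to level $k$.

\begin{prop}\label{onestep}
For each fixed shape $\nu$ of $P$, step $n$ is a measure preserving bijection from the other entries of $P$ and the inputs, onto $P'$, $\rho$ and the remainders. Moreover, with $\theta=\theta_n$,
\begin{multline}\label{main}
\chi(P)e^{-\EE(P)}\prod_i\omega_{\theta-a_i}(g_i)\,\omega_{\theta+a_i}(h_i)\\
=\chi(P')e^{-\EE(P')}\,\kappa_n(\nu,\rho,\nu')\prod\omega_{\theta-a_i}(g_i^*)\prod\omega_{\theta+a_i}(h_i^*),
\end{multline}
where the last two products run over the remainders which exist.
\end{prop}
\proof The update of level $i$ replaces the old and intermediate positions of level $i-1$, together with $g_i$ and $h_i$. It returns the intermediate and new positions of level $i$, together with its remainders. It leaves all other variables unchanged. Composing the $k$ bijections of proposition \ref{onelevel} gives the first assertion.

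The sum of (\ref{energy}) over $i$ reads
\begin{equation}\label{total}
\EE(P)+\sum_i\tr(g_i+h_i)=\EE(P')+K_k+\sum_i(\tr g_i^*+\tr h_i^*).
\end{equation}
By (\ref{dets}),
\begin{multline*}
\prod_i\Big(\frac{\det g_i}{\det g_i^*}\Big)^{\theta-a_i}\Big(\frac{\det h_i}{\det h_i^*}\Big)^{\theta+a_i}
=\prod_i\Big(\frac{\delta_i^-}{\delta_{i-1}^-\tau_{i-1}}\Big)^{\theta-a_i}\Big(\frac{\delta_i^+\tau_i}{\delta_{i-1}^+}\Big)^{\theta+a_i}\\
=(\delta_k^-\delta_k^+)^\theta\,\tau_k^{\theta+a_k}\,\frac{\chi(P')}{\chi(P)}\,\prod_{i<k}\tau_i^{a_i+a_{i+1}}.
\end{multline*}
The last product equals $1$, because $\tau_i=1$ for even $i$ and $a_i+a_{i+1}=0$ for odd $i$. This gives (\ref{main}). $\Box$\\

\noindent\emph{Proof of theorem \ref{geometric}.} The pattern $P(0)$ is empty. Composing the bijections of proposition \ref{onestep} proves the first assertion.

The ratio of the normalizing constants of the inputs of step $l$ to those of its remainders is
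$$\prod_{i\text{ odd},\ i\le2l-2}\Gamma_d(\theta_l-a_i)\Gamma_d(\theta_l+a_i)\prod_{i\ge2l-1}\Gamma_d(\theta_l+a_i),$$
with $i\le k$ in both products. This equals $C_l$, since $a_{2j}=-a_{2j-1}$. Multiply (\ref{main}) over the steps $1,\dots,n$. The density of $(P(n),Q(n),R(n))$ is then the product of the Wishart densities of the remainders and of
\begin{equation}\label{joint}
\chi(P(n))\,e^{-\EE(P(n))}\prod_{l=1}^n\frac{\kappa_l(\nu(l-1),\rho(l),\nu(l))}{C_l}.
\end{equation}
This proves (2) and (3).

Integrating out the lower levels of $P(n)$, the density of $Q(n)$ is
$$\prod_{l=1}^n\frac{\Psi_l(\nu(l))\,\kappa_l(\nu(l-1),\rho(l),\nu(l))}{C_l\,\Psi_{l-1}(\nu(l-1))}.$$
Each factor has integral $1$ in $(\rho(l),\nu(l))$, as one sees by integrating (\ref{main}) at fixed $\nu$. This proves the Markov property and identifies the transition density. Finally (\ref{polymer}) is the case $j=1$ of (\ref{gdown}) and (\ref{gup}). $\Box$\\

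We return to the dynamics (\ref{down})--(\ref{up}), now started from an arbitrary pattern.

\begin{prop}\label{tropical}
One step of (\ref{down})--(\ref{up}) is a continuous piecewise linear bijection $(P,\xi)\mapsto(P',\nu,\rho,r)$. Its domain is the set of pairs with $P$ a pattern and $\xi\in\R_+^{2k}$. Its range is the set where $P'$ is a pattern, with shape $\nu'$ say, $(\nu,\rho,\nu')$ is a step, and $r\in\R_+^{2\lfloor k/2\rfloor}$. It induces a bijection between integer points and satisfies (\ref{weight}). For each fixed shape $\nu$ of $P$, it preserves Lebesgue measure in the other variables.
\end{prop}
\proof Take $d=1$ and $2n-2\ge k$, so that no level is growing. Put $\tilde c_1=g$ and $\tilde c_{j+1}=\gamma_{j+1}\mu_j/D_j$. Then $U_j\gamma_j=\tilde c_j\nu_j$, and the geometric formulas read
\begin{gather*}
\rho_j=\lambda_j+\tilde c_j\nu_j,\qquad\tilde c_{j+1}=\tilde c_j\frac{\nu_j\mu_j}{\lambda_j\rho_j},\qquad g^*=\tilde c_{p+1}\frac{1+\mu_p}{\mu_p},\\
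\nu_1'=\frac{A_1}h,\qquad\nu'_{j+1}=\frac{A_{j+1}B_j}{\mu_j},\qquad h^*=\frac{\mu_p}{B_p},
\end{gather*}
with $\rho_{p+1}=\tilde c_{p+1}\nu_{p+1}$ on odd levels. Replace each entry $x$ by $e^{x/\varepsilon}$, the inputs $g,h$ by $e^{-\xi^-/\varepsilon},e^{-\xi^+/\varepsilon}$, and the remainders by $e^{-r^\mp/\varepsilon}$ in the same order. Apply $\varepsilon\log$ and let $\varepsilon\to0$. Sums become maxima, and we obtain (\ref{down})--(\ref{up}) for arbitrary real data.

The move of lemma \ref{carrier} is the composition of the three substitutions
$$\gamma\mapsto y=\gamma U/\lambda,\qquad\lambda\mapsto\rho=\lambda(1+y),\qquad y\mapsto\gamma'=yD/\rho.$$
So every move is a composition of substitutions $x\mapsto x^{\pm1}f$, where $f$ is a subtraction free function of the other variables. In the limit they become $x\mapsto\pm x+\varphi$, where $\varphi$ is continuous, piecewise linear, and integer valued at integer points. Such substitutions are bijections of real space and of the lattice, and they preserve Lebesgue measure. None of them changes the shape $\nu$ of $P$.

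Both sides of (\ref{total}) are sums of monomials, so in the limit their largest exponents are equal. All the exponents on the left are nonpositive exactly when $P$ is a pattern and $\xi\ge0$. All those on the right are nonpositive exactly when $P'$ is a pattern, $(\nu,\rho,\nu')$ is a step and $r\ge0$. This identifies the range.

Finally (\ref{dets}) gives $\prod_ig_ih_i=\delta_k^-\delta_k^+\tau_k\prod g_i^*\prod h_i^*$, whose limit is (\ref{weight}). $\Box$\\

\noindent\emph{Proof of theorem \ref{rsk}.} For $i\ge2$, the case $j=1$ of (\ref{down}) and (\ref{up}) gives
$$\nu_1'=\max(\lambda_1',\lambda_1,\nu_1-\xi^-)+\xi^+.$$
For $i=1$ we have $\nu'_1=\max(0,\nu_1-\xi^-)+\xi^+$. This is (\ref{particles}).

Given a triple $(P,Q,R)$, proposition \ref{tropical} recovers uniquely the inputs of step $n$ and a pattern of shape $\nu(n-1)$. We continue in this way down to a pattern of shape $\nu(0)=0$, which must be the zero pattern. The other assertions are part of proposition \ref{tropical}. $\Box$

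\begin{lem}\label{tableaux}
On integer data, (\ref{down})--(\ref{up}) is the algorithm on tableaux described in section \ref{model}.
\end{lem}
\proof Changing a letter $i$ of row $j$ into $i+1$ lowers $z^i_j$ by one and affects no other entry. The first $\xi^-(i,n)$ searches for the letter $i$ start from row $1$. Each later one is caused by the change of a letter $i-1$ in some row $j$, and starts from row $j+1$.

Assume by induction on $i$ that the letters $i-1$ are changed from top to bottom. A letter $i$ created in row $j$ is then never found, since all subsequent searches for $i$ start below row $j$. So only the $\nu_j-\lambda_j$ original letters $i$ of row $j$ are available, and these letters are changed from top to bottom as well. If $c_j$ searches reach row $j$, then $\min(c_j,\nu_j-\lambda_j)$ of them succeed there, and $\lambda_j-\mu_j$ new ones start from row $j+1$. This is (\ref{down}), with a negative $\rho_{p+1}$ replaced by $0$. That replacement changes nothing in (\ref{down})--(\ref{up}) but the remainders.

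Now let $b_j$ letters $i$ be inserted into row $j$. The smaller letters have been inserted before them and fill $\lambda'_j$ boxes. They have bumped $\min(\rho_j,\lambda_j')-\mu_j$ of the old letters $i$. The letters $\le i$ therefore fill $\max(\rho_j,\lambda'_j)$ boxes, to which $b_j$ are added. Row $p+1$ receives no letter $\le2p$. This is (\ref{up}). $\Box$\\

For theorem \ref{matrix} we need two facts on the matrix model. They are taken from \cite[section 4]{D}, and rest on proposition 4.8 and theorem 3.4 of \cite{D1}. Let $\mathcal C=\{\nu_1>\dots>\nu_m>0\}$, and let $v(\nu)$ be the volume of the set of patterns of shape $\nu\in\mathcal C$. Let $M_0$ be a purely imaginary Hermitian matrix, independent of the $Y_l$, whose law is invariant under conjugation by $O(k+1)$.
\begin{enumerate}
\item[(a)] Given that its shape is $\nu\in\mathcal C$, the pattern $\mathrm{GT}(M_0)$ is uniform.
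\item[(b)] The shape of $\mathrm{GT}(M_0+M(n))$ is a Markov chain. Its transition density from $\nu\in\mathcal C$ is proportional to $v(\nu')J_m/v(\nu)$ for even $k$, and to
$$\frac{v(\nu')}{v(\nu)}\,\frac{e^{-|\nu_m-\nu'_m|}+e^{-\nu_m-\nu'_m}}2\,J_{m-1}$$
for odd $k$. Here $J_0=1$ and
$$J_q=\int_{\R_+^q}1_{\{\nu\succeq x,\ \nu'\succeq x\}}\,e^{-\sum_{j\le q}(\nu_j+\nu'_j-2x_j)}\,dx.$$
\end{enumerate}

\noindent\emph{Proof of theorem \ref{matrix}.} Suppose first that $P$ is uniform with shape $\nu\in\mathcal C$, and apply one step. By proposition \ref{tropical}, the density of $(P',\rho,r)$ on its range is
$$v(\nu)^{-1}\,e^{-w(\nu,\rho,\nu')}\,e^{-|r|}.$$
Hence the remainders are independent exponential variables, independent of $(P',\rho)$. Given $(\rho,\nu')$, the pattern $P'$ is uniform. The new shape has density $v(\nu')v(\nu)^{-1}\int e^{-w}d\rho$.

For even $k$ this integral is $J_m$. For odd $k$ it is $J_{m-1}$ multiplied by
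$$e^{-\nu_m-\nu_m'}\Big(\int_{-\infty}^0e^{x}\,dx+\int_0^{\min(\nu_m,\nu_m')}e^{2x}\,dx\Big)=\frac{e^{-|\nu_m-\nu'_m|}+e^{-\nu_m-\nu'_m}}2.$$
So the density of the new shape is the one in (b).

Fix $\nu^\circ\in\mathcal C$ and $\varepsilon>0$. Start the dynamics from a uniform pattern of shape $\varepsilon\nu^\circ$. By induction on $n$, the shapes form the Markov chain of (b), the pattern $P(n)$ is uniform given $Q(n)$, and $R(n)$ has the stated properties.

On the matrix side, take $M_0$ invariant with shape $\varepsilon\nu^\circ$. Given the spectra up to time $n$, the law of $M_0+M(n)$ is still invariant, so its pattern is uniform by (a). The identity in law of the theorem thus holds with $M_0+M(\cdot)$ in place of $M(\cdot)$.

Let $\varepsilon\to0$. The initial pattern and $M_0$ tend to $0$. The dynamics and the eigenvalues are continuous functions of them, so all the assertions pass to the limit. $\Box$\\

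\noindent\emph{Proof of proposition \ref{entrance}.} We first check that, for $\rho\in\SS^q$ and $t>\frac{d-1}2$,
\begin{equation}\label{baxter}
\int_{\SS^q}\psi_{\theta_1,\dots,\theta_q}(\nu)\Big(\frac{\det\rho}{\det\nu}\Big)^te^{-E(\nu,\rho)}d\nu=\psi_{\theta_1,\dots,\theta_q}(\rho)\prod_{l\le q}\Gamma_d(t+\theta_l).
\end{equation}
Relations of this kind are known \cite{OSZ,ABO}; we derive it by induction on $q$ from our moves. Write $\psi(\nu)$ as an integral over $\lambda\in\SS^{q-1}$. For fixed $\rho$ and $\lambda$, use (\ref{gup}) with $\lambda$ in place of $\lambda'$ and with $A_q=\rho_q$. It gives a measure preserving bijection $(h,\mu)\mapsto\nu$ from $\SS\times\SS^{q-1}$ to $\SS^q$. By lemma \ref{reflection},
$$E(\nu,\rho)+E(\nu,\lambda)=\tr h+E(\rho,\mu)+E(\lambda,\mu),\qquad\det\nu=\frac{\det\rho\det\lambda}{\det h\det\mu}.$$
The integrand becomes
$$\omega_{t+\theta_q}(h)\cdot\Big(\frac{\det\mu}{\det\rho}\Big)^{\theta_q}e^{-E(\rho,\mu)}\cdot\psi_{\theta_1,\dots,\theta_{q-1}}(\lambda)\Big(\frac{\det\mu}{\det\lambda}\Big)^te^{-E(\lambda,\mu)}.$$
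Integrate over $h$, then over $\lambda$ by the induction hypothesis, and then over $\mu$. This gives (\ref{baxter}).

If $k\ge2n-1$, level $k$ is growing during the first $n$ steps. So for $l\le n$,
$$\kappa_l=\Big(\frac{\det\rho}{\det\nu}\Big)^{\theta_l}e^{-E(\nu,\rho)}\Big(\frac{\det\rho}{\det\nu'}\Big)^{\theta_l}e^{-E(\nu',\rho)}.$$
In (\ref{joint}), integrate successively over $\nu(1),\rho(2),\nu(2),\dots,\rho(n)$, using in turn (\ref{baxter}) and the definition of $\psi$. The product of the $\kappa_l$ becomes $\psi_\theta(\nu(n))\prod_{l<l'}\Gamma_d(\theta_l+\theta_{l'})$. The lower levels of $P(n)$ contribute $\Psi_n(\nu(n))$. Dividing by $\prod_lC_l$ gives the stated density. $\Box$\\

\noindent\emph{Proof of proposition \ref{laplace}.} We follow the method of \cite{COSZ,BZ}, and use two known results for $d=1$ which are recalled in \cite[section 2]{OSZ}. First, $f\mapsto\int f\psi_s$ is an isometry from $L^2(\SS^n)$ into the $L^2$ space of the measure
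$$\frac{ds}{(2\pi\mathrm i)^n\,n!\,\prod_{l\ne l'}\Gamma(s_l-s_{l'})},\qquad s\in(\mathrm i\R)^n.$$
Second, Stade's identity states that, when all the $\alpha_l+\beta_{l'}$ have positive real part,
$$\int e^{-u\nu_1}\psi_{-\alpha}\psi_{-\beta}=u^{-\sum_l(\alpha_l+\beta_l)}\prod_{l,l'}\Gamma(\alpha_l+\beta_{l'}).$$

By proposition \ref{entrance}, $F(\theta)\,\mathbb E\,e^{-uZ_k(n)}=\int f_1f_2$, where
$$f_1=e^{-u\nu_1}(\det\nu)^c\psi_\theta=e^{-u\nu_1}\psi_{\theta-c},\qquad f_2=(\det\nu)^{-c}\Psi_n.$$
The function $f_1$ is square integrable by Stade's identity, and $f_2$ is square integrable by lemma \ref{bound}. For $y\in\R^n$ and $s=c+\mathrm iy$, Stade's identity gives
$$\int f_1\psi_{-\mathrm iy}=u^{\sum_l(\theta_l-s_l)}\prod_{l,l'}\Gamma(s_l-\theta_{l'}).$$
Since $|\psi_s|\le\psi_{\operatorname{Re}s}$, identity (\ref{IS}) extends analytically to $\operatorname{Re}\theta_l>\max_i|a_i|$. Hence $\int f_2\psi_{\mathrm iy}=F(s)$. The isometry now gives the formula. $\Box$

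\section{Concluding remarks}

The tableaux which lead to the particles with a wall turn out to be symplectic ones. This agrees with the orthogonal nature of the matrices. The real patterns of the two families coincide once the signs in the orthogonal patterns are forgotten. The unusual feature of the correspondence is its third component. At each time the particles consume $2k$ variables, whereas a step of the shape carries only $2\lceil k/2\rceil$. The surplus leaves through the wall, and theorems \ref{matrix} and \ref{geometric} show that it leaves as independent noise.

Three questions are not settled here. We have no analogue of Greene's formula expressing the lower rows directly as last passage times in the original weights. We do not know a crystal structure for which the correspondence is a morphism. Finally, for $k<2n-1$ the law of the polymer is determined by theorem \ref{geometric}, but we have no contour integral for it.

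\end{document}
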